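\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathrm{Sign}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On Macdonald lifts of spin Hall--Littlewood functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin conjectured that the spin Hall--Littlewood functions and the Macdonald polynomials are specializations of a single theory. We prove that (a) there is a common generalization which is an orthogonal basis for the Macdonald weight and satisfies branching, Pieri, and skew Cauchy identities with the Macdonald kernel; (b) its one-variable skew functions are $O(s^2)$ off interlacing pairs, where $s$ is the spin parameter; (c) no common generalization regular at $q=s=0$ improves this to $O(s^3)$, for any kernel, even if interlacing is weakened to inclusion of Young diagrams; (d) for the Macdonald kernel, interlacing is also impossible at fixed $s\ne0$ and small $q\ne 0$.

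Thus the conjecture holds for the summation and orthogonality identities, and fails, among regular families, once the description by up-right paths is required as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sc:intro}

The Hall--Littlewood polynomials with parameter $t$ have two well-known one-parameter deformations. One is the family of Macdonald polynomials $P_\la(x;q,t)$, see \cite[Chapter VI]{Mac}. The other consists of Borodin's spin Hall--Littlewood functions \cite{Bor}. With the notation
$$
\Sym_n[h]=\sum_{\sigma\in S_n}\sigma\Biggl(h(x_1,\dots,x_n)\prod_{1\le i<j\le n}\frac{x_i-tx_j}{x_i-x_j}\Biggr),
$$
they are given by
\begin{equation}\label{eq:sHL}
\mathsf F_\la(x_1,\dots,x_n)=(1-t)^n\,\Sym_n\Biggl[\,\prod_{i=1}^n\frac1{1-s_{\la_i}x_i}\prod_{j=0}^{\la_i-1}\frac{x_i-s_j}{1-s_jx_i}\Biggr].
\end{equation}
In \cite{Bor} all $s_j$ equal one number $s$, and our $t$ is called $q$. The version with varying $s_j$ is due to Borodin and Petrov \cite{BP}. The main results of \cite{Bor} realize $\mathsf F_\la$, together with skew functions $\mathsf F_{\la/\mu}$ and $\mathsf G_{\la/\mu}$, as partition functions of up-right paths, and give Cauchy, Pieri, and orthogonality relations for them.

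The introduction of \cite{Bor} conjectures, without a formal statement, that a two-parameter lift of the Hall--Littlewood theory unites the two deformations. The closest result in this direction is due to Garbali, de Gier, and Wheeler \cite{GdGW}, who used a matrix product to define symmetric polynomials with both specializations. They expected Cauchy identities, branching rules, and Pieri identities, and left these open. The spin theory has since acquired a $q$-Whittaker counterpart \cite{BW}, \cite{Kor}, \cite{Muc} and Littlewood identities \cite{FG}, \cite{GK}, all of which lie at $q=0$ or $t=0$. Mucciconi \cite{Muc} notes that no theory at the Macdonald level is available. Interpolation Macdonald polynomials do have a Hall--Littlewood limit related to \eqref{eq:sHL}, but there only the first column of $\la$ is deformed \cite{Cue}, \cite{Ols}, \cite{Pet}.

We show that the answer to the conjecture depends on whether the paths are part of the theory to be lifted.

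$\bullet$\quad For $q,t\in[0,1)$ and real $s_j$ with $\sup|s_j|<1$, we define symmetric holomorphic functions $F_\la$ in the unit polydisc. They equal $P_\la(x;q,t)$ when all $s_j$ vanish, and they are scalar multiples of \eqref{eq:sHL} when $q=0$ (Theorem \ref{th:degeneration}). They form an orthogonal basis for the Macdonald weight (Theorem \ref{th:basis}), and they satisfy the skew Cauchy identity (Theorem \ref{th:cauchy})
$$
\sum_\nu F_{\nu/\la}(u)G_{\nu/\mu}(y)=\prod_{i,j}\frac{(tu_iy_j;q)_\infty}{(u_iy_j;q)_\infty}\,\sum_\kappa G_{\la/\kappa}(y)F_{\mu/\kappa}(u).
$$
When all $s_j=s$, the one-variable skew functions are $O(s^2)$ unless their indices interlace (Proposition \ref{pr:first-order}).

$\bullet$\quad Our main result, Theorem \ref{th:no-go}, says that the last property is the best possible. Take any family of power series in $x,q,s$ with the two specializations, any Cauchy kernel, and generic $t$. Then neither $F_{\la/\mu}$ nor $G_{\la/\mu}$ can vanish for all $\mu\not\subset\la$, even modulo $s^3$. A partition function of up-right paths leading from $\mu$ to $\la$ does vanish for $\mu\not\subset\la$. Hence no choice of weights on such paths, local or not, produces a lift.

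$\bullet$\quad For the Macdonald kernel we also give an obstruction to interlacing that makes no reference to $s=0$ and uses only continuity as $q\to0$ (Theorem \ref{th:fixed}).

These results have two limitations. For $q\ne0,t$ we obtain neither rationality of $F_\la$ nor product formulas for principal specializations. Also, a family that is singular at $q=s=0$ is excluded only under the hypotheses of Theorem \ref{th:fixed}.

The construction borrows several ideas. For $n=1$ it is the classical Takenaka--Malmquist system. Pieri operators with frozen columns are modeled on the flagged tableaux that expand Grothendieck polynomials and their duals into Schur functions \cite{Len}, \cite{LP}. Taking the unitary polar factor is L\"owdin's orthogonalization, and the proof of completeness is a perturbed Wold decomposition. Theorem \ref{th:no-go} is related in spirit to the classifications of interpolation polynomials by Okounkov \cite{Ok} and Korotkikh \cite{Kor}. Those works prescribe the form of the interpolation nodes; we assume nothing about nodes or degrees.

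Section \ref{sc:pieri} collects the Pieri coefficients of the two known families. Sections \ref{sc:functions}--\ref{sc:degeneration} contain the construction, its identities, and its degenerations. Sections \ref{sc:obstruction} and \ref{sc:fixed} contain the obstructions, whose proofs depend only on Section \ref{sc:pieri}.

\section{Pieri coefficients}\label{sc:pieri}

Let $\s_n^+$ be the set of integer strings $\la=(\la_1\ge\dots\ge\la_n\ge0)$, viewed also as Young diagrams. Put $m_j(\la)=\#\{i:\la_i=j\}$ and $\la_j'=\#\{i:\la_i\ge j\}$. We say that $\mu$ \emph{interlaces} $\la$, and write $\mu\prec\la$, if $\la'_j-\mu'_j\in\{0,1\}$ for all $j$. A matrix $M(\nu,\mu)$ is \emph{triangular} if it vanishes unless $\mu\subset\nu$. Let $\Lambda_n$ be the algebra of symmetric polynomials in $n$ variables, with elementary generators $e_r$. We write $[m]=(1-t^m)/(1-t)$, $[m]!=[1]\cdots[m]$, and
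$$
\Pi(x;y)=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty},\qquad
\omega(z)=\frac{(1-tz)(1-qz/t)}{(1-z)(1-qz)}=1+\frac{(1-t)(1-q/t)z}{(1-z)(1-qz)}.
$$
For a single $y$, write $\Pi(x;y)=\sum_r g_r(x)y^r$. If $t$ is not a root of unity, $g_1,\dots,g_n$ generate $\Lambda_n$.

We use the following facts from \cite[VI.6, VI.7, VI.9]{Mac}. First, $e_rP_\mu=\sum_\nu\psi'_{\nu/\mu}P_\nu$, summed over vertical strips $\nu/\mu$ of size $r$, where
\begin{equation}\label{eq:pieri-mac}
\psi'_{\nu/\mu}=\prod_{\substack{i<j\\ \nu_i=\mu_i,\ \nu_j=\mu_j+1}}\omega\bigl(q^{\mu_i-\mu_j-1}t^{j-i}\bigr).
\end{equation}
In particular $e_nP_\mu=P_{\mu+1^n}$, which extends $P_\mu$ to strings with negative parts. Second, for single variables $u$ and $y$,
$$
P_\la(x,u)=\sum_{\mu\prec\la}P_{\la/\mu}(u)P_\mu(x),\qquad \Pi(x;y)P_\mu(x)=\sum_{\la\succ\mu}Q_{\la/\mu}(y)P_\la(x),
$$
and the matrices $[P_{\la/\mu}(y)]$ and $[Q_{\la/\mu}(y)]$ are conjugate by a diagonal matrix independent of $y$. Third, for $q,t\in[0,1)$ the $P_\la$ are orthogonal for
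\begin{equation}\label{eq:product}
\langle f,g\rangle=\frac1{n!}\int_{|x_i|=1}f\,\bar g\,\prod_{i\ne j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}\prod_{i=1}^n\frac{dx_i}{2\pi\mathbf i\,x_i},
\end{equation}
with
\begin{equation}\label{eq:norm}
\langle P_\la,P_\la\rangle=\prod_{i<j}\mathcal N\bigl(q^{\la_i-\la_j}t^{j-i-1}\bigr),\qquad \mathcal N(z)=\frac{(tz;q)_\infty(qtz;q)_\infty}{(t^2z;q)_\infty(qz;q)_\infty}.
\end{equation}

Now let $q=0$ and $s_j=s$. The one-variable skew functions of \cite[Definitions 2.1, 3.1, 3.2]{Bor} are products, over the columns $0,1,2,\dots$ of one row, of the vertex weights
\begin{equation}\label{eq:weights}
\begin{aligned}
w_y(m,0;m,0)&=\frac{1-st^my}{1-sy},& w_y(m,1;m,1)&=\frac{y-st^m}{1-sy},\\
w_y(m+1,0;m,1)&=\frac{(1-s^2t^m)y}{1-sy},& w_y(m,1;m+1,0)&=\frac{1-t^{m+1}}{1-sy}.
\end{aligned}
\end{equation}
The arguments count paths on the bottom, left, top, and right edges. Column $j$ has $m_j(\mu)$ paths at the bottom and $m_j(\la)$ at the top. One path enters the row from the left for $\mathsf F_{\la/\mu}$, and none does for $\mathsf G_{\la/\mu}$. By \cite[Proposition 3.4, Corollary 4.5(i)]{Bor},
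\begin{equation}\label{eq:pieri-sHL}
\mathsf F_\la(x,u)=\sum_{\mu\prec\la}\mathsf F_{\la/\mu}(u)\mathsf F_\mu(x),\qquad
\prod_{i=1}^n\frac{1-tx_iy}{1-x_iy}\,\mathsf F_\mu(x)=\sum_{\nu\succ\mu}\mathsf G^c_{\nu/\mu}(y)\mathsf F_\nu(x),
\end{equation}
where $\mathsf G^c_{\nu/\mu}=\mathsf G_{\nu/\mu}\,C(\nu)/C(\mu)$ and $C(\mu)=\prod_j(s^2;t)_{m_j}/(t;t)_{m_j}$. Thus multiplication by $f\in\Lambda_n$ has a triangular matrix $\mathsf M(f)$ in the basis $\mathsf F_\mu$.

\begin{lemma}\label{lm:sHL}
Put $h(\mu)=\sum_{j\ge0}[m_j(\mu)]$.

\textbf{(i)} The entry $\mathsf M(f)(\mu,\mu)$ is the value of $f$ at the point formed by the strings $s,st,\dots,st^{m_j(\mu)-1}$, $j\ge0$. In particular, $\mathsf M(e_1)(\mu,\mu)=s\,h(\mu)$.

\textbf{(ii)} Let $\nu$ arise from $\mu$ by increasing one part by $1$, and let $\hat\mu$ be $\mu$ with that part deleted. Then $\mathsf M(e_2)(\nu,\mu)=s\,h(\hat\mu)\,\mathsf M(e_1)(\nu,\mu)$.
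\end{lemma}

\begin{proof}
Part (i) follows from $\mathsf G^c_{\mu/\mu}(y)=\prod_j(1-st^{m_j}y)/(1-sy)$. In (ii), let the part change from $j$ to $j+1$, and put $m=m_j(\mu)$, $m'=m_{j+1}(\mu)$. Then
\begin{equation}\label{eq:one-box}
\mathsf G^c_{\nu/\mu}(y)=\frac{(1-t^m)(1-s^2t^{m'})\,y}{(1-sy)^2}\prod_{l\ne j,j+1}\frac{1-st^{m_l}y}{1-sy}.
\end{equation}
At $q=0$ we have $g_1=(1-t)e_1$ and $g_2=(1-t)e_1^2-(1-t^2)e_2$. Dividing the coefficient of $y^2$ in \eqref{eq:one-box} by that of $y$ gives
$$
s\,h(\mu)+s\,h(\nu)-(1+t)\frac{\mathsf M(e_2)(\nu,\mu)}{\mathsf M(e_1)(\nu,\mu)}=2s+s(1-t)\sum_{l\ne j,j+1}[m_l].
$$
Since $[k+1]+[k]-1=(1+t)[k]$, this is the claim.
\end{proof}

\section{An orthogonal family of symmetric functions}\label{sc:functions}

In Sections \ref{sc:functions}--\ref{sc:degeneration} we fix $q,t\in[0,1)$ and real numbers $s_0,s_1,\dots$ with $\sup|s_k|<1$.

Let $H_n$ be the completion of $\Lambda_n$ for \eqref{eq:product}. The weight lies between two positive multiples of $\prod_{i<j}|x_i-x_j|^2$. Hence $H_n$ consists of the symmetric holomorphic functions $f$ in the unit polydisc for which $f\prod_{i<j}(x_i-x_j)$ is in the Hardy space $H^2$, and the two norms are equivalent. Multiplication by each of
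$$
S=x_1\cdots x_n,\qquad \Theta_s=\prod_{i=1}^n\frac{x_i-s}{1-sx_i}
$$
is an isometry of $H_n$.

For $k\ge0$, a \emph{$k$-block} is a maximal set of diagrams in $\s_n^+$ with the same first $k$ columns. Its \emph{rank} is the common number $m$ of parts that are $\ge k$. The only $0$-block is $\s_n^+$. For a block $\B$, let $H(\B)$ be the closed span of $\{P_\la\}_{\la\in\B}$. For a bounded operator $X$, let $X^{[k]}$ be its block diagonal part with respect to the $k$-blocks. Then $\|X^{[k]}\|\le\|X\|$. A block that contains $\mu\subset\nu$ contains all diagrams between them, so $X\mapsto X^{[k]}$ is multiplicative on triangular operators, in particular on multiplication operators.

\begin{definition}\label{df:F}
Define invertible operators on $H_n$ by
$$
A_k=\Bigl(\prod_{i=1}^n(1-s_kx_i)^{-1}\Bigr)^{[k]},\qquad T_k=A_k(A_k^*)^{-1},\qquad W_k=T_k(T_k^*T_k)^{-1/2},
$$
and for $\la\in\s_n^+$ set
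\begin{equation}\label{eq:F}
F_\la(x_1,\dots,x_n)=W_0W_1W_2\cdots P_\la(x_1,\dots,x_n;q,t).
\end{equation}
\end{definition}

Each $W_k$ is unitary and preserves the spaces $H(\B)$ of the $k$-blocks. For $k>\la_1$ the $k$-block of $\la$ is $\{\la\}$ and $W_kP_\la=P_\la$, so the product in \eqref{eq:F} is finite. We write $W^{(m)}(s)$ for the operator $W_0$ in $m$ variables with $s_0=s$.

\begin{remark}\label{rm:block}
The map $\la\mapsto(\la_1-k,\dots,\la_m-k)$ identifies a $k$-block $\B$ of rank $m$ with $\s_m^+$. The coefficient \eqref{eq:pieri-mac} does not involve rows below the added boxes. Hence, in the $P$-bases, $e_r^{[k]}$ acts on $H(\B)$ by the same matrix as $e_r$ acts on $H_m$.
\end{remark}

\begin{proposition}[Shift property]\label{pr:shift}
We have $W_0S=\Theta_{s_0}$. Consequently,
$$
F_{\la+1^n}(x\mid s_0,s_1,\dots)=\prod_{i=1}^n\frac{x_i-s_0}{1-s_0x_i}\cdot F_\la(x\mid s_1,s_2,\dots).
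$$
\end{proposition}

\begin{proof}
The adjoint of multiplication by $\varphi$ is multiplication by $\bar\varphi$ followed by the orthogonal projection $\Pr$ onto $H_n$. Therefore, for $f\in H_n$,
$$
(A_0^*)^{-1}Sf=\prod_i(x_i-s_0)\,f,\qquad A_0^*\Theta_{s_0}f=A_0Sf.
$$
So $T_0S=\Theta_{s_0}$ and $T_0^*\Theta_{s_0}=S$. Thus $T_0^*T_0S=S$, and $W_0S=\Theta_{s_0}$. Next, $S$ maps the spaces of $(k-1)$-blocks unitarily onto spaces of $k$-blocks, and it commutes with multiplication operators. Hence $W_kS=SW_{k-1}$ for $k\ge1$, with the parameter $s_k$ on both sides. The second claim follows.
\end{proof}

\begin{theorem}[Orthogonality and completeness]\label{th:basis}
The functions $F_\la$, $\la\in\s_n^+$, form an orthogonal basis of $H_n$, and $\langle F_\la,F_\la\rangle$ is given by \eqref{eq:norm}.
\end{theorem}

\begin{proof}
For large $k$, the functions $F_\la,F_\mu$ are the images of $P_\la,P_\mu$ under the same unitary operator $W_0\cdots W_k$. This gives orthogonality and the norms.

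For completeness we prove that, for every $k$-block $\B$, the vectors $W_kW_{k+1}\cdots P_\la$ with $\la\in\B$ span a dense subspace of $H(\B)$. We use induction on the rank $m$; the case $m=0$ is trivial. For $j\ge k$, let $\B_j=\{\la\in\B:\la_m\ge j\}$, which is a $j$-block. Let $N_j\subset H(\B_j)$ be the orthogonal complement of the vectors $W_jW_{j+1}\cdots P_\la$, $\la\in\B_j$. The set $\B_j\setminus\B_{j+1}$ is a union of $(j+1)$-blocks of smaller rank, so the induction hypothesis gives $N_j=W_jN_{j+1}$.

Identify $H(\B_j)$ with $H_m$ unitarily by matching the normalized $P$-bases. The inclusion $H(\B_{j+1})\subset H(\B_j)$ becomes $S$. The factors of \eqref{eq:norm} that couple the first $m$ rows to the others are $1+O(q^{j-k+1})$, uniformly on $\B_j$. By Remark \ref{rm:block}, $A_j$ therefore becomes multiplication by $\prod_{i\le m}(1-s_jx_i)^{-1}$, conjugated by a diagonal operator $1+O(q^{j-k+1})$. The polar factor of $T$ is a Lipschitz function of $T$ as long as $\|T\|$ and $\|T^{-1}\|$ stay bounded. Hence $W_j=W^{(m)}(s_j)+O(q^{j-k+1})$ in norm. By Proposition \ref{pr:shift}, the isometries $V_j=W_jS$ of $H_m$ satisfy
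$$
N_j=V_jN_{j+1},\qquad \|V_j-\Theta_{s_j}\|=O(q^{j-k+1}).
$$

Choose $J$ with $\sum_{j\ge J}\|V_j-\Theta_{s_j}\|\le\frac12$. Any $f\in N_J$ lies in the range of $V_J\cdots V_r$ for all $r\ge J$, so
$$
\|f\|=\|(V_J\cdots V_r)^*f\|\le\|(\Theta_{s_J}\cdots\Theta_{s_r})^*f\|+\tfrac12\|f\|.
$$
The ranges of $\Theta_{s_J}\cdots\Theta_{s_r}$ decrease to $\{0\}$, because a nonzero holomorphic function of $x_1$ has finitely many zeros, with multiplicity, in a compact subset of the disc. So the first term on the right tends to $0$, and $f=0$. Thus $N_J=0$, and then $N_k=0$.
\end{proof}

\section{Skew functions and Cauchy identities}\label{sc:cauchy}

Once a basis is available, the summation identities follow formally. The point of this section that needs an argument is the support of the skew functions.

For $|y_j|<1$, multiplication by $\Pi(x;y)$ is bounded on $H_n$. For $|u|<1$, the substitution $\rho_u\colon x_{n+1}\mapsto u$ is a bounded operator $H_{n+1}\to H_n$. Indeed, it is bounded on Hardy spaces, and $\prod_i|x_i-u|$ is bounded below near the torus.

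\begin{definition}\label{df:skew}
For strings $u=(u_1,\dots,u_M)$ and $y=(y_1,\dots,y_N)$ in the open unit disc, define symmetric functions $F_{\la/\mu}(u)$ and $G_{\nu/\mu}(y)$ by the branching and Pieri rules
$$
F_\la(x,u)=\sum_{\mu\in\s_n^+}F_{\la/\mu}(u)F_\mu(x),\qquad \Pi(x;y)F_\mu(x)=\sum_{\nu\in\s_n^+}G_{\nu/\mu}(y)F_\nu(x),
$$
where $x=(x_1,\dots,x_n)$. Both series converge in $H_n$ by Theorem \ref{th:basis}.
\end{definition}

\begin{theorem}[Skew Cauchy identity]\label{th:cauchy}
For $\la\in\s_n^+$ and $\mu\in\s_{n+M}^+$,
$$
\sum_{\nu\in\s_{n+M}^+}F_{\nu/\la}(u)G_{\nu/\mu}(y)=\Pi(u;y)\sum_{\kappa\in\s_n^+}G_{\la/\kappa}(y)F_{\mu/\kappa}(u),
$$
and both sums converge absolutely. In particular,
$$
\sum_{\nu\in\s_M^+}F_\nu(u)G_{\nu/0^M}(y)=F_{0^M}(u)\,\Pi(u;y).
$$
\end{theorem}

\begin{proof}
Let $\rho\colon H_{n+M}\to H_n$ substitute $u$ for the last $M$ variables, and let $\Pi_y$ be multiplication by $\Pi(\,\cdot\,;y)$. Then $\rho\,\Pi_y=\Pi(u;y)\,\Pi_y\rho$. Take the $(\la,\mu)$ entry of this identity in the $F$-bases. The operators are bounded and the bases are orthogonal, so the Cauchy--Schwarz inequality gives absolute convergence.
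\end{proof}

\begin{proposition}\label{pr:first-order}
Let all $s_k=s$, and let $u,y$ be single variables. If $\mu\not\prec\la$, then $F_{\la/\mu}(u)$ and $G_{\la/\mu}(y)$ are $O(s^2)$ as $s\to0$.
\end{proposition}

\begin{proof}
Let $E_j$ be the part of multiplication by $e_1$ that adds a box in column $j$. Then $A_k=1+s\sum_{j>k}E_j+O(s^2)$ and $T_k^*T_k=1+O(s^2)$. Hence
$$
F_\la=(1+sL)P_\la+O(s^2),\qquad L=\sum_{j\ge1}j\,(E_j-E_j^*).
$$
Let $X$ be $\rho_u$ or $\Pi_y$. Up to $O(s^2)$, its matrix in the $F$-bases is the matrix of $X+s[X,L]$ in the $P$-bases. In the latter bases, $X$ is supported on interlacing pairs.

Consider the entry indexed by a pair $\mu\not\prec\la$, and choose $j\ge1$ with $\la'_j-\mu'_j\notin\{0,1\}$. Changing another column cannot restore interlacing, so this entry of $[X,E_i]$ and of $[X,E_i^*]$ vanishes for $i\ne j$. The same holds for the columns $i\le0$ that appear when the operators act on Laurent polynomials. Therefore the entry of $[X,L]$ is $j$ times that of $[X,e_1(x)-e_1(x^{-1})]$. This commutator is $0$ for $X=\Pi_y$, and it is $(u-u^{-1})X$ for $X=\rho_u$ with $u\ne0$. In both cases the entry vanishes. The case $u=0$ follows by continuity.
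\end{proof}

\section{Degenerations}\label{sc:degeneration}

We now identify \eqref{eq:F} with the known families. Put $v_\la=\prod_{j\ge0}[m_j(\la)]!$.

\begin{theorem}\label{th:degeneration}
\textbf{(i)} If all $s_k=0$, then $F_\la=P_\la(x;q,t)$.

\textbf{(ii)} If $q=0$, then
$$
F_\la=\frac{\prod_{j\ge0}(s_j^2;t)_{m_j(\la)}^{1/2}}{(1-t)^n\,v_\la}\ \mathsf F_\la.
$$

\textbf{(iii)} If $q=t$, then $F_\la$ is the same as at $q=t=0$.
\end{theorem}

By (ii), for $q=0$ and $s_j=s$, Theorems \ref{th:basis} and \ref{th:cauchy} reduce to the spatial orthogonality and the Cauchy identities of \cite[Theorem 7.2, Corollaries 4.4 and 4.7]{Bor}, up to normalization.

Recall from \cite[Chapter III]{Mac} that $\Sym_n[x^\la]=v_\la P_\la$ at $q=0$. Also, \eqref{eq:norm} then reads $\langle P_\la,P_\la\rangle=1/v_\la$. We first compute the action of one factor in \eqref{eq:F}.

\begin{lemma}\label{lm:one-step}
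Let $q=0$, $0\le l\le m$, and let $g(x_1,\dots,x_l)$ be holomorphic near the closed polydisc. Set
$$
f=\Sym_m[x_1\cdots x_l\,g],\qquad \tilde f=\prod_{i=1}^m\frac1{1-sx_i}\cdot\Sym_m\Bigl[\,\prod_{i=1}^l(x_i-s)\,g\Bigr].
$$
Then $W^{(m)}(s)f=(s^2;t)_{m-l}^{1/2}\,\tilde f$.
\end{lemma}

\begin{proof}
Put $r=m-l$. Let $\chi(x_1,\dots,x_l)$ be holomorphic near the closed polydisc, and let $\varphi(x_{l+1},\dots,x_m)$ be symmetric, holomorphic near the torus, and orthogonal to $H_r$. We claim that $\Pr\Sym_m[\chi\varphi]=0$. Indeed, for $p\in\Lambda_m$, the symmetry of the weight gives
$$
\langle\Sym_m[\chi\varphi],p\rangle=\int\chi\,\varphi\,\bar p\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j}\prod_i\frac{dx_i}{2\pi\mathbf i\,x_i}.
$$
The product of $\bar p$ and the factors with $i\le l<j$ is, in the last $r$ variables, the complex conjugate of an element $p'\in H_r$. By the same formula, integration over these variables gives $[r]!\,\langle\varphi,p'\rangle=0$.

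Next, in $r$ variables,
\begin{equation}\label{eq:projections}
\Pr\prod_i(1-s/x_i)=1,\qquad \Pr\prod_i\frac{1-s/x_i}{1-sx_i}=(s^2;t)_r\prod_i\frac1{1-sx_i}.
\end{equation}
The first equality holds by homogeneity. For the second, put $\mathrm n(\kappa)=\sum(i-1)\kappa_i$ and recall from \cite[III.2, Ex.~1 and III.4, Ex.~1]{Mac} that
$$
P_\kappa(1,t,\dots,t^{r-1})=\frac{t^{\mathrm n(\kappa)}[r]!}{v_\kappa},\qquad \prod_i\frac1{1-sx_i}=\sum_\kappa s^{|\kappa|}t^{\mathrm n(\kappa)}P_\kappa.
$$
Thus $\langle p,\prod_i(1-sx_i)^{-1}\rangle=p(s,st,\dots,st^{r-1})/[r]!$ for $p\in\Lambda_r$. Replacing $p$ by $p\prod_i(1-sx_i)$ proves the second equality.

Now write $A=A_0$ and $T=T_0$ in $m$ variables. We have $T=A(A^*)^{-1}$ and $(T^*)^{-1}=(A^*)^{-1}A$, where $(A^*)^{-1}$ is multiplication by $\prod_i(1-s/x_i)$ followed by $\Pr$. By the claim, the factors in the last $r$ variables may be replaced by their projections \eqref{eq:projections}. This gives
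$$
Tf=\tilde f,\qquad (T^*)^{-1}f=(s^2;t)_r\,\tilde f.
$$
Hence $T^*Tf=f/(s^2;t)_r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degeneration}]
In case (i) all $W_k$ equal $1$. In case (iii), neither the $P_\la$ nor \eqref{eq:product} depend on the common value of $q$ and $t$.

Let $q=0$, and let $\B$ be the $k$-block of $\la$, of rank $m$. The factors of \eqref{eq:norm} coupling the first $m$ rows to the others equal $1$. Consider the map
$$
\Sym_m[\chi]\longmapsto\Sym_n\Bigl[\chi\cdot(x_1\cdots x_m)^k\prod_{i>m}x_i^{\la_i}\Bigr].
$$
It is well defined, since one can symmetrize over $S_m$ first. It matches the $P$-bases of $H_m$ and $H(\B)$ up to one constant, so it is a multiple of a unitary map. By Remark \ref{rm:block}, it carries $W^{(m)}(s_k)$ to $W_k$. Lemma \ref{lm:one-step} with $l=\la'_{k+1}$ and descending induction on $k$ now show that $W_kW_{k+1}\cdots\Sym_n[x^\la]$ equals
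$$
\prod_{j\ge k}(s_j^2;t)_{m_j(\la)}^{1/2}\cdot\Sym_n\Biggl[\,\prod_{i:\,\la_i\ge k}\Biggl(\frac{x_i^k}{1-s_{\la_i}x_i}\prod_{j=k}^{\la_i-1}\frac{x_i-s_j}{1-s_jx_i}\Biggr)\prod_{i:\,\la_i<k}x_i^{\la_i}\Biggr].
$$
The case $k=0$ is (ii).
\end{proof}

\section{The obstruction to a path model}\label{sc:obstruction}

Here we show that Proposition \ref{pr:first-order} cannot be improved by a different construction. In this section $t\in\C$ is neither $0$ nor a root of unity, all $s_j$ equal $s$, and $q,s$ are formal variables. Let $\widehat\Lambda_n$ be the ring of symmetric power series in $x_1,\dots,x_n$ over $\C[[q,s]]$, with the $(x,q,s)$-adic topology.

\begin{definition}\label{df:lift}
A \emph{lift} in $n$ variables is a family $F_\la\in\widehat\Lambda_n$, $\la\in\s_n^+$, that tends to $0$ as $|\la|\to\infty$ and satisfies
$$
F_\la|_{s=0}=P_\la(x;q,t),\qquad F_\la|_{q=0}=\mathsf F_\la(x),
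$$
each up to an invertible factor independent of $x$. A \emph{kernel} is any element $\mathcal K(x;y)$ of $\widehat\Lambda_n[[y]]$ that equals $\prod_i(1-tx_iy)/(1-x_iy)$ at $q=s=0$.
\end{definition}

The condition $F_\la\to0$ gives meaning to the infinite sums in Cauchy and Pieri identities. Modulo $(q,s)$ a lift is the Hall--Littlewood basis. By successive approximation, every element of $\widehat\Lambda_n$ therefore has a unique expansion $\sum_\la a_\la F_\la$, and the coefficients $a_\la\in\C[[q,s]]$ depend continuously on the element.

\begin{theorem}\label{th:no-go}
\textbf{(i)} For any lift in $n\ge3$ variables and any kernel, write
$$
\mathcal K(x;y)F_\mu(x)=\sum_\la G_{\la/\mu}(y)F_\la(x).
$$
Then $G_{\la/\mu}(y)\not\equiv0\pmod{s^3}$ for some $\mu\not\subset\la$.

\textbf{(ii)} For any lifts in $3$, $4$, and $5$ variables, write
$$
F_\la(x_1,\dots,x_n,y)=\sum_\mu F_{\la/\mu}(y)F_\mu(x_1,\dots,x_n),\qquad n=3,4.
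$$
Then $F_{\la/\mu}(y)\not\equiv0\pmod{s^3}$ for some $n\in\{3,4\}$ and some $\mu\not\subset\la$.
\end{theorem}

\noindent\textbf{Comments.} \textbf{(i)} For $0<t<1$, the Taylor series of \eqref{eq:F} form a lift. Indeed, the coefficient of $s^j$ in $W_k$ is a polynomial in the $e_r^{[k]}$ and their adjoints that changes degrees by at most $j$. Since $\bar e_r=e_{n-r}/e_n$, the entries of all these operators are of the form \eqref{eq:pieri-mac}, hence regular at $q=0$. By Proposition \ref{pr:first-order}, the modulus $s^3$ in the theorem cannot be replaced by $s^2$.

\smallskip

\noindent\textbf{(ii)} The theorem makes no assumption of orthogonality or rationality.

\smallskip

The proof uses only the set $\Y$ of diagrams with exactly three nonzero parts. A diagram lying between two elements of $\Y$ is in $\Y$, so restriction to $\Y$ respects products of triangular matrices. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the unit vectors, and call a pair $\mu\to\mu+\epsilon_i$ in $\Y$ an \emph{edge}.

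Suppose that $M_1,M_2$ are triangular matrices on $\Y$ over $\C[[q,s]]/(s^3)$, and that at $s=0$ they are the Pieri matrices \eqref{eq:pieri-mac} of $e_1,e_2$, up to a common diagonal conjugation. On edges, the entries of $M_1$ are then invertible. Define series $c,\beta\in\C[[q]]$ on vertices and edges by
\begin{equation}\label{eq:c-beta}
M_1(\mu,\mu)=s\,c(\mu)+O(s^2),\qquad \frac{M_2(\nu,\mu)}{M_1(\nu,\mu)}=s\,\beta(\mu\to\nu)+O(s^2).
\end{equation}

\begin{proposition}\label{pr:core}
Assume that, in the notation of Lemma \ref{lm:sHL},
\begin{equation}\label{eq:initial}
c(\mu)\equiv h(\mu)+\mathrm{const},\qquad \beta(\mu\to\nu)\equiv h(\hat\mu)+\mathrm{const}\pmod q.
\end{equation}
Then $M_1$ and $M_2$ do not commute.
\end{proposition}

\begin{proof}
Assume that they commute.

\smallskip
\noindent\emph{Step 1: three relations.} Put $d(\mu)=M_2(\mu,\mu)$, which is $O(s)$. The entry of $[M_1,M_2]$ on an edge gives
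$$
d(\nu)-d(\mu)=s^2\beta(\mu\to\nu)\bigl(c(\nu)-c(\mu)\bigr).
$$
Hence, for each square $\mu,\ \mu+\epsilon_i,\ \mu+\epsilon_j,\ \mu+\epsilon_i+\epsilon_j$ in $\Y$,
\begin{equation}\label{eq:closed}
\sum\beta\cdot(\text{increment of }c)\ \text{ is the same along its two paths.}
\end{equation}
If $\nu/\mu$ has two boxes, then $M_1(\nu,\mu)(d(\nu)-d(\mu))=O(s^2)$. So the coefficient of $s$ in this entry of $[M_1,M_2]$ gives
$$
\psi'_{\nu/\mu}\bigl(c(\nu)-c(\mu)\bigr)=\sum_{\mu\to\kappa\to\nu}\psi'_{\nu/\kappa}\psi'_{\kappa/\mu}\bigl(\beta(\kappa\to\nu)-\beta(\mu\to\kappa)\bigr).
$$
For $\nu=\mu+2\epsilon_i$ the left side is $0$. Thus $\beta_i(\mu):=\beta(\mu\to\mu+\epsilon_i)$ does not depend on $\mu_i$, and we also write it as $\beta_1(\mu_2,\mu_3)$, $\beta_2(\mu_1,\mu_3)$, or $\beta_3(\mu_1,\mu_2)$. For $i<j$ and $z=q^{\mu_i-\mu_j}t^{j-i}$, formula \eqref{eq:pieri-mac} turns the relation into
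\begin{multline}\label{eq:linear}
c(\mu+\epsilon_i+\epsilon_j)-c(\mu)\\=\omega(z)\bigl(\beta_j(\mu+\epsilon_i)-\beta_i(\mu)\bigr)+\omega(z/q)\bigl(\beta_i(\mu+\epsilon_j)-\beta_j(\mu)\bigr).
\end{multline}
The last term is absent when the two boxes lie in one column.

These relations survive adding constants to $c$ and $\beta$, so we take the constants in \eqref{eq:initial} to be $0$. Modulo $q$, we then have $c\equiv3$ if the parts are distinct and $c\equiv2+t$ if exactly two are equal. Likewise, $\beta\equiv2$ if the two unchanged parts differ, and $\beta\equiv1+t$ if they agree.

\smallskip
\noindent\emph{Step 2: the wall $\mu_2=\mu_3$.} We prove that
\begin{equation}\label{eq:drift}
\beta_2(l,k)-\beta_1(k+1,k)\equiv(1-t)q\pmod{q^2},\qquad k\ge1,\quad l\ge k+2.
\end{equation}
Fix $k$ and write $l=k+1+m$ with $m\ge1$. Let $c^0_m,c^1_m,c^2_m$ be the values of $c$ along the chain
$$
(l,k,k)\to(l,k+1,k)\to(l,k+1,k+1).
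$$
Define
\begin{align*}
a&=\beta_1(k+1,k)-\beta_1(k,k),& b&=\beta_1(k+1,k+1)-\beta_1(k+1,k),\\
U_m&=\beta_2(l,k)-\beta_1(k+1,k),& V_m&=\beta_3(l,k+1)-\beta_1(k+1,k),
\end{align*}
and define $\xi_m,\zeta_m$ by $c^1_m-c^0_m=a(1+\xi_m)$ and $c^2_m-c^1_m=b(1+\zeta_m)$. Then $a\equiv-b\equiv1-t\pmod q$, while $U_m,V_m,\xi_m,\zeta_m$ are divisible by $q$. Put also
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_m&=\omega(q^mt)-1=(1-t)t\,q^m+O(q^{m+1}),\\
\eta'_m&=\omega(q^mt^2)-1=(1-t)t^2q^m+O(q^{m+1}).
\end{aligned}
\end{equation}

Consider the square with $(i,j)=(1,2)$ at $(l,k,k)$, and the square with $(i,j)=(1,3)$ at $(l,k+1,k)$. After subtracting $\beta_1(k+1,k)$ from $\beta$, relation \eqref{eq:closed} for these squares reads
\begin{equation}\label{eq:two-squares}
\begin{aligned}
c^0_{m+1}-c^0_m&=U_{m+1}(1+\xi_{m+1})-U_m(1+\xi_m),\\
c^2_{m+1}-c^2_m&=V_{m+1}(1+\zeta_{m+1})-V_m(1+\zeta_m).
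\end{aligned}
\end{equation}
Relation \eqref{eq:linear} for the same squares reads
\begin{align*}
a(1+\xi_{m+1})+c^0_{m+1}-c^0_m&=(1+\eta_{m+1})(a+U_{m+1})-(1+\eta_m)U_m,\\
b(1+\zeta_m)+c^2_{m+1}-c^2_m&=(1+\eta'_{m+1})V_{m+1}+(1+\eta'_m)(b-V_m).
\end{align*}
Substituting \eqref{eq:two-squares}, we obtain
\begin{align}
(a+U_{m+1})(\xi_{m+1}-\eta_{m+1})&=U_m(\xi_m-\eta_m),\label{eq:xi}\\
(b-V_m)(\zeta_m-\eta'_m)&=-V_{m+1}(\zeta_{m+1}-\eta'_{m+1}).\label{eq:zeta}
\end{align}
Iterating \eqref{eq:zeta} shows that $\zeta_m-\eta'_m$ is divisible by every power of $q$, so $\zeta_m=\eta'_m$. Iterating \eqref{eq:xi} shows that $\xi_m=O(q^m)$.

Finally, \eqref{eq:linear} for the chain itself gives
$$
c^2_m-c^0_m=a(1+\xi_m)+b(1+\zeta_m)=\omega(t)(V_m-U_m).
$$
By \eqref{eq:two-squares}, the quantity $c^2_m-c^0_m-V_m(1+\zeta_m)+U_m(1+\xi_m)$ does not depend on $m$. With $\theta=1-1/\omega(t)$, it equals
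$$
\theta(a+b)+(\theta a+U_m)\xi_m+(\theta b-V_m)\zeta_m.
$$
As $\xi_m$ and $\zeta_m$ tend to $0$ $q$-adically, we get $(\theta a+U_m)\xi_m=(V_m-\theta b)\zeta_m$ for all $m$. Here $\theta\equiv t/(1+t)\pmod q$ is invertible and $a\equiv-b$. Therefore $\xi_m=\eta'_m(1+O(q))$, and by \eqref{eq:eta},
$$
\xi_m-\eta_m=-t(1-t)^2q^m+O(q^{m+1}).
$$
Inserting this into \eqref{eq:xi} gives $U_m\equiv(1-t)q\pmod{q^2}$, which is \eqref{eq:drift}.

\smallskip
\noindent\emph{Step 3: the wall $\mu_1=\mu_2$.} We apply \eqref{eq:closed} with $\beta-2$ in place of $\beta$. All congruences in this step are modulo $q^2$. An edge contributes nothing if both $\beta-2$ and the increment of $c$ are $O(q)$.

In the square with $(i,j)=(1,2)$ at $(3,2,1)$, only the path $(3,2,1)\to(3,3,1)\to(4,3,1)$ contributes. The increments of $c$ along it are $t-1+O(q)$ and $1-t+O(q)$. Hence
\begin{equation}\label{eq:equal}
\beta_2(3,1)\equiv\beta_1(3,1).
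\end{equation}

Next take the chains $(3,3,l)\to(4,3,l)\to(4,4,l)$ for $l=1,2$, and let $\delta$ denote the increment from $l=1$ to $l=2$. Up to $O(q)$, the increments of $c$ along each chain are $1-t$ and $t-1$. Up to $O(q)$, the three edges joining the chains carry the values $t-1,\ 0,\ t-1$ of $\beta-2$, and $c$ does not change along them. The two squares between the chains thus give
$$
\delta c(3,3,l)\equiv\delta\beta_1(3,l),\qquad \delta c(4,4,l)\equiv\delta\beta_2(4,l).
$$
Put $D_l=\beta_2(4,l)-\beta_1(3,l)$, which is $O(q)$. By \eqref{eq:linear}, $c(4,4,l)-c(3,3,l)=\omega(t)D_l$. It follows that $D_2-D_1\equiv(1+t)(D_2-D_1)$. Since $t\ne0$, we get $D_2\equiv D_1$.

On the other hand, \eqref{eq:drift} with $k=2$ gives $D_2\equiv(1-t)q$. With $k=1$ it gives $\beta_2(4,1)\equiv\beta_2(3,1)$, so $D_1\equiv0$ by \eqref{eq:equal}. This contradicts $t\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no-go}]
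We work modulo $s^3$ and suppose that the coefficients in question vanish for all $\mu\not\subset\la$.

(i) The elements of $\widehat\Lambda_n$ whose multiplication matrices are triangular in the basis $F_\la$ form a closed subalgebra. It contains the coefficients of $y,\dots,y^n$ in $\mathcal K$. These reduce to $g_1,\dots,g_n$ at $q=s=0$, so they generate $\widehat\Lambda_n$ topologically. Hence the matrices of $e_1$ and $e_2$ are triangular. Let $M_1,M_2$ be their restrictions to $\Y$. They commute, and at $s=0$ they have the required form. Lemma \ref{lm:sHL} gives \eqref{eq:initial}, with both constants equal to $[n-3]$. This contradicts Proposition \ref{pr:core}.

(ii) For $n=3,4$, let $\Psi_n(y)=[F_{\la/\mu}(y)]_{\la,\mu\in\Y}$, where $\la$ and $\mu$ are padded by zeros to lengths $n+1$ and $n$. These matrices are triangular, and $\Psi_n(0)$ has invertible diagonal. The symmetry of $F_\la(x_1,\dots,x_5)$ gives $\Psi_4(y)\Psi_3(y')=\Psi_4(y')\Psi_3(y)$. Taking $y'=0$, we may define
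$$
\Gamma(y)=\Psi_4(0)^{-1}\Psi_4(y)=\Psi_3(y)\Psi_3(0)^{-1}=1+\Gamma_1y+\Gamma_2y^2+\cdots.
$$
Then $\Gamma(y)\Gamma(y')=\Psi_4(0)^{-1}\Psi_4(y)\Psi_3(y')\Psi_3(0)^{-1}$ is symmetric in $y,y'$, so the $\Gamma_r$ commute. Express $e_1,e_2$ as polynomials in $g_1,g_2$, and define $M_1,M_2$ by substituting $\Gamma_r$ for $g_r$.

At $s=0$, $\Gamma(y)$ is diagonally conjugate to $[P_{\la/\mu}(y)]$, hence to $[Q_{\la/\mu}(y)]$. So $M_1,M_2$ have the required form at $s=0$. At $q=0$, column $0$ contributes $w_y(n-3,1;n-2,0)=(1-t^{n-2})/(1-sy)$ to $\mathsf F_{\la/\mu}(y)$, and the other columns contribute $\mathsf G_{\la/\mu}(y)$ for strings of length three. By \eqref{eq:weights}, $[\mathsf G_{\la/\mu}(0)]$ is the identity matrix. Thus $\Gamma(y)$ is diagonally conjugate to $(1-sy)^{-1}[\mathsf G^c_{\la/\mu}(y)]$. Up to this conjugation, at $q=0$,
$$
M_1=\mathsf M(e_1)+\frac s{1-t},\qquad M_2=\mathsf M(e_2)+\frac s{1-t}\,\mathsf M(e_1)+\mathrm{const}.
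$$
Lemma \ref{lm:sHL} gives \eqref{eq:initial}, with both constants equal to $1/(1-t)$. This again contradicts Proposition \ref{pr:core}.
\end{proof}

\begin{remark}
Identities for inhomogeneous spin $q$-Whittaker polynomials shift the parameters between the two sides, cf.\ \cite{Kor}. Allowing this does not help. Suppose that $\mathcal KF_\mu=\sum_\la G_{\la/\mu}(y)\widetilde F_\la$ for a second lift $\widetilde F$, with $G(y)$ triangular. Then $G(0)^{-1}G(y)$ is triangular, and it is the matrix of the kernel $\mathcal K(x;y)/\mathcal K(x;0)$ in the basis $F_\la$. For $n\ge3$, Theorem \ref{th:no-go}(i) excludes this.
\end{remark}

\section{The obstruction at fixed spin}\label{sc:fixed}

A family with denominators such as $q-s^2$ could have both specializations without being a lift in the sense of Definition \ref{df:lift}. For the Macdonald kernel and interlacing support, such families can be treated directly.

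A basis with a Pieri rule $\Pi(x;y)F_\mu=\sum_{\nu\succ\mu}G_{\nu/\mu}(y)F_\nu$ gives a representation $M$ of $\Lambda_n$ by triangular matrices, with $M(\Pi(x;y))=[G_{\nu/\mu}(y)]$ as power series in $y$. The next theorem shows that these coefficients cannot converge to the ones in \eqref{eq:pieri-sHL}.

\begin{theorem}\label{th:fixed}
Fix $n\ge2$, $0<t<1$, and $0<|s|<1$. Let $q$ run through a sequence of nonzero numbers tending to $0$. For each $q$, let $M$ be a representation of $\Lambda_n$ by triangular matrices on $\s_n^+$. Assume that the entries $G_{\nu/\mu}(y)$ of $M(\Pi(x;y))$ converge coefficientwise to $\mathsf G^c_{\nu/\mu}(y)$. Then
$$
G_{(1,1,0,\dots,0)/(0,\dots,0)}(y)\ne0
$$
for all sufficiently small $q$ in the sequence. In particular, $G_{\nu/\mu}$ is not supported on interlacing pairs.
\end{theorem}

\begin{proof}
Restrict $M$ to the three diagrams $\varnothing\subset(1)\subset(1,1)$. Let $\ell(X)$ denote the corner entry $X((1,1),\varnothing)$. Put $Z=M(e_1)$ and $\Gamma(y)=M(\Pi(x;y))$. Suppose that $\ell(\Gamma(y))=0$ along a subsequence; then also $\ell(Z)=0$.

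By \eqref{eq:one-box}, both subdiagonal entries of $Z$ are nonzero for small $q$. So $Z$ has a cyclic vector, and every matrix commuting with $Z$ is a combination of $1,Z,Z^2$. Since $\ell(Z^2)\ne0$, we have $\Gamma(y)=\alpha(y)+\gamma(y)Z$ for scalar series $\alpha,\gamma$ with $\alpha(0)=1$. Now
$$
\Gamma(qy)=R(y)\Gamma(y),\qquad R(y)=M\Bigl(\prod_i\frac{1-x_iy}{1-tx_iy}\Bigr)=1-(1-t)Zy+\cdots,
$$
and $R$ is rational in $y$. Applying $\ell$ gives $\alpha\,\ell(R)+\gamma\,\ell(RZ)=0$, where $\ell(RZ)\ne0$. Hence $\gamma/\alpha$ is rational, and so are the ratios of the diagonal entries of $\Gamma(y)$.

The diagonal entries of $M$ at $\varnothing$ and $(1)$ are characters of $\Lambda_n$, that is, evaluations at some points $x$ and $x'$. We have shown that $\Pi(x;y)/\Pi(x';y)$ is rational in $y$. By Lemma \ref{lm:sHL}(i), as $q\to0$, up to the order of coordinates,
\begin{equation}\label{eq:nodes}
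x\to(s,st,\dots,st^{n-1}),\qquad x'\to(s,s,st,\dots,st^{n-2}).
\end{equation}
For small $q$, all of $x_i,tx_i,x'_i,tx'_i$ therefore lie in an annulus whose images under multiplication by the powers of $q$ are disjoint. For $z$ in this annulus and every $j\ge0$, the order of $\Pi(x;y)$ at $y=q^{-j}z^{-1}$ is
$$
\#\{i:tx_i=z\}-\#\{i:x_i=z\}.
$$
A rational function has finitely many zeros and poles, so this number is the same for $x$ and $x'$. Multiplying by $z$ and summing over $z$ gives $(t-1)\sum_ix_i=(t-1)\sum_ix'_i$. By \eqref{eq:nodes}, this forces $st^{n-1}=s$, a contradiction.
\end{proof}

\end{document}
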